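\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\CE{\mathcal{E}}
\newcommand\CP{\mathcal{P}}
\newcommand\td{\operatorname{td}}

\begin{document}
\title{Kolmogorov Superpositions with Analytic Inner Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Vitushkin and Henkin, the inner functions in Kolmogorov's superposition theorem cannot be smooth. We settle the corresponding problem for bounded and for arbitrary outer functions, where the answer is the opposite. There is one entire function $\psi$ such that every real function $f$ on $[0,1]^n$ has the form $\sum_{q=1}^{2n+1} g\bigl(\sum_{p=1}^n\psi(x_p+2p+2nq)\bigr)$, with $\sup|g|\le\sup|f|$. For bounded outer functions the number of terms is optimal. Moreover, for almost all real exponents, every function on the positive quadrant is a sum of five functions of $x^{\alpha_q}-y^{\beta_q}$. In tomographic terms, X-rays along five fixed families of analytic curves determine all finite subsets of a square.
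\end{abstract}

\maketitle

\section{Introduction}

Given \emph{inner functions} $\varphi_1,\dots,\varphi_m$ on a set $D\subseteq\R^n$, $n\ge2$, we want to write every function $f:D\to\R$ as a \emph{linear superposition}
\begin{equation}\label{eq:sup}
f(x)=\sum_{q=1}^m g_q(\varphi_q(x))\qquad(x\in D),
\end{equation}
where only the \emph{outer functions} $g_q:\R\to\R$ depend on $f$. In his work on Hilbert's thirteenth problem, Kolmogorov \cite{Kol} achieved this for $D=[0,1]^n$ and all continuous $f$, with $m=2n+1$, continuous $g_q$, and continuous inner functions of the form $\varphi_q(x)=\sum_p\psi_{pq}(x_p)$. Lorentz \cite{Lor} and Sprecher \cite{Spr} showed that a single outer function, and shifted multiples of a single function $\psi$, suffice.

It is a classical question how regular the inner functions can be. They can be Lipschitz \cite{Fri}. If the outer functions are to be continuous, they cannot be continuously differentiable, however large $m$ is; see Vitushkin and Henkin \cite{VH} and Kaufman \cite{Kau}.

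Representation \eqref{eq:sup} has also been studied without continuity of $f$ and $g_q$. Sternfeld \cite{St78} characterized the inner functions that represent all bounded $f$ with bounded $g_q$, and showed \cite{St86} that on general compact spaces this is weaker than the continuous property. Ismailov \cite{Is08} proved that all $f$ are representable if and only if there is no \emph{closed path}. This is a finite weighted set whose weights cancel on every level set of every $\varphi_q$. For linear $\varphi_q$, closed paths are the switching components of discrete tomography, and they exist in every open set \cite{BP,Is08}.

The known positive results on the cube with continuous inner functions \cite{St78,Is08,Is23} are deduced from the continuous theorem, so their inner functions are necessarily non-smooth. Smooth inner functions have been obtained for approximate versions \cite{SCTW}. This leaves the following problem.

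\medskip
\noindent\textbf{Problem.} \emph{Can finitely many fixed smooth inner functions represent every function on a cube, or every bounded function with bounded outer functions?}
\medskip

The discussion in \cite[Sect.~2]{Is08} suggests a negative answer for smooth functions of simple structure, and proves it for linear ones. We show that both answers are positive. Kolmogorov's formula holds with an entire inner function and the original $2n+1$ terms; see Theorem~\ref{thm:entire}. If the outer functions may be unbounded, powers with generic real exponents suffice; see Theorems~\ref{thm:mono} and~\ref{thm:five}. Thus the obstruction of Vitushkin and Henkin depends on the regularity of the outer functions, and smoothness of the inner ones is no obstruction by itself.

Several ingredients come from earlier work. The last step in the proof of Theorem~\ref{thm:entire} is Kolmogorov's iteration. Baire category arguments in this area go back to \cite{Kah}, among others. Baire genericity was combined with matroid partition by Alon, Buci\'c and Sauermann \cite{ABS} for unit distances in typical norms. Lemma~\ref{lem:generic} is a linear form of the Schanuel property of generic functions \cite{Wil}. Lemma~\ref{lem:defect} is in the spirit of Zilber's treatment of exponential sums \cite{Zil} and rests on a theorem of Bays, Kirby and Wilkie \cite{BKW}.

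Section~\ref{sect:notation} fixes notation, quotes the two main external tools and summarizes the results. Section~\ref{sect:entire} treats entire inner functions, and Section~\ref{sect:powers} treats powers. Section~\ref{sect:conclusion} records what remains open.

\section{Notation, basics and main results}\label{sect:notation}

\subsection{Superpositions and X-rays}
We write $[m]=\{1,\dots,m\}$, and $\td$ denotes the transcendence degree over $\Q$. Throughout, $n\ge2$, and the axiom of choice is used.

For a finitely supported $\mu:D\to\R$ let $\|\mu\|_1=\sum_x|\mu(x)|$. The \emph{X-ray} of $\mu$ along the level sets of $\varphi_q$ is
\[
X_q\mu(t)=\sum_{x:\ \varphi_q(x)=t}\mu(x)\qquad(t\in\R).
\]
A finite set is identified with its characteristic function. A \emph{closed path} is a finitely supported $\mu\ne0$ with $X_q\mu=0$ for all $q\in[m]$. The next lemma is known \cite{Is08,St78}.

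\begin{lem}\label{lem:dual}
\textup{(i)} Every $f:D\to\R$ has a representation \eqref{eq:sup} if and only if there is no closed path.

\textup{(ii)} If every bounded $f$ has a representation with $\|g_q\|_\infty\le C\|f\|_\infty$ for all $q$, then $\|\mu\|_1\le C\sum_q\|X_q\mu\|_1$ for all finitely supported $\mu$.
\end{lem}

\begin{proof}
Equation \eqref{eq:sup} gives $\sum_xf(x)\mu(x)=\sum_q\sum_tg_q(t)X_q\mu(t)$. Taking $f=\operatorname{sign}\mu$ proves (ii) and the necessity in (i).

If there is no closed path, the linear map $X:\mu\mapsto(X_q\mu)_{q}$ is injective. Hence $X\mu\mapsto\sum_xf(x)\mu(x)$ is a well-defined linear functional. Extend it to all finitely supported functions on $[m]\times\R$, and let $g_q(t)$ be its value at the unit mass at $(q,t)$. Taking for $\mu$ the unit mass at $x$ gives \eqref{eq:sup}.
\end{proof}

\subsection{Two tools}
The first tool is the matroid union theorem of Edmonds and Nash-Williams \cite[Ch.~42]{Sch}. Given matroids on a finite set $S$ with rank functions $r_1,\dots,r_m$, the largest size of a union $B_1\cup\dots\cup B_m$, with $B_q$ independent in the $q$-th matroid, is
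\begin{equation}\label{eq:union}
\min_{B\subseteq S}\Bigl(|S\setminus B|+\sum_{q}r_q(B)\Bigr).
\end{equation}

The second tool concerns real powers. A real number is \emph{exponentially algebraic} over a finite set $Y$ if it is a coordinate of a non-singular real solution of a square system of polynomial equations in $z_1,\dots,z_k,e^{z_1},\dots,e^{z_k}$ with coefficients in $\Z[Y]$. There are only countably many such numbers.

We call $\lambda\in\R^N$ \emph{generic} if no $\lambda_i$ is exponentially algebraic over $\{\lambda_1,\dots,\lambda_{i-1}\}$. This is exponential algebraic independence in the sense of \cite{BKW}, and it implies algebraic independence over $\Q$. The non-generic tuples form a $\sigma$-compact set, so by Fubini's theorem almost every tuple is generic.

Let $\lambda$ be generic and $K=\Q(\lambda)$. By \cite[Thm.~1.3]{BKW}, a consequence of Ax's theorem, all $z_1,\dots,z_k\in\R$ satisfy
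\begin{equation}\label{eq:bkw}
\td\Q(e^{z_1},\dots,e^{z_k})\ \ge\ \dim_\Q\Bigl(\sum_i\Q z_i\Bigr)-\dim_K\Bigl(\sum_iKz_i\Bigr).
\end{equation}
This result is unconditional.

\subsection{Main results}
Theorem~\ref{thm:entire} provides one entire function $\psi$ such that every $f:[0,1]^n\to\R$ can be written as
\begin{equation}\label{eq:main}
f(x)=\sum_{q=1}^{2n+1}g\Bigl(\sum_{p=1}^n\psi(x_p+2p+2nq)\Bigr),
\end{equation}
with $\|g\|_\infty\le\|f\|_\infty$. Corollary~\ref{cor:tomo} shows that an arbitrarily small analytic perturbation of any $2n+1$ linear forms determines all finite sets, with stability constant $1$. For bounded $g$, the number of terms cannot be lowered and measurability cannot be required; see Propositions~\ref{prop:lower} and~\ref{prop:meas}.

Theorem~\ref{thm:mono} gives inner functions that are sums of $n$ monomials with generic exponents. Theorem~\ref{thm:five} shows that in the plane five functions $x^{\alpha_q}-y^{\beta_q}$ are enough.

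\section{Entire inner functions}\label{sect:entire}

Set $m=2n+1$, $t_q=2nq$ for $q\in[m]$, and $A=\bigcup_{p\in[n]}[2p,2p+1]$. The sets $A+t_q$ are pairwise disjoint. With a function $h:\R\to\R$ we associate the inner functions
\begin{equation}\label{eq:phi}
\varphi_q(x)=\sum_{p=1}^nh(x_p+2p+t_q)\qquad(x\in[0,1]^n).
\end{equation}

Kolmogorov's proof uses $2n+1$ families of small cubes such that $\varphi_q$ separates the cubes of the $q$-th family. We will replace them by $2n+1$ sets such that $\varphi_q$ is injective on the $q$-th set.

\subsection{Rational relations between the values of a typical function}
For finite $S\subseteq A$ let
\[
\nu_q(S)=|S|-\dim_\Q\sum_{s\in S}\Q\,h(s+t_q).
\]
This is the number of independent rational linear relations among the numbers $h(s+t_q)$, $s\in S$. We call $h$ \emph{free} if
\begin{equation}\label{eq:free}
\sum_{q=1}^m\nu_q(S)\le|S|\qquad\text{for all finite }S\subseteq A.
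\end{equation}

Let $\CE$ be the set of entire functions with non-negative Taylor coefficients at $0$. It is completely metrizable under locally uniform convergence. The functions all of whose coefficients are positive form a dense $G_\delta$ subset.

\begin{lem}\label{lem:generic}
For every $\theta\in C^\infty(\R)$, the set of $\psi\in\CE$ for which $\theta+\psi$ is free is residual.
\end{lem}

\begin{proof}
Fix $r,l\in\N$ and matrices $C_q\in\Q^{k_q\times r}$ of rank $k_q\ge0$ with $k=\sum_qk_q>r$. For $s\in\R^r$ put
\[
F_h(s)=\Bigl(C_q\bigl(h(s_1+t_q),\dots,h(s_r+t_q)\bigr)^T\Bigr)_{q\in[m]}\in\R^k .
\]
Let $Z$ be the compact set of $s\in A^r$ with $|s_i-s_j|\ge1/l$ for $i\ne j$. If $h$ is not free, then $F_h$ has a zero in $Z$ for one of the countably many choices of $r,l,C_1,\dots,C_m$. It therefore suffices to show that the open set
\[
\{\psi\in\CE:\ F_{\theta+\psi}\text{ has no zero in }Z\}
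\]
is dense.

Let $\psi$ have positive coefficients. Let $\CP$ be the space of real polynomials of degree less than $mr$, and let $O\supseteq Z$ be the open set of $s\in\R^r$ for which the $mr$ numbers $s_i+t_q$ are distinct. By Lagrange interpolation, the smooth map
\[
O\times\CP\to\R^k,\qquad(s,P)\mapsto F_{\theta+\psi+P}(s),
\]
has a surjective derivative with respect to $P$. Its zero set is therefore empty or a manifold of dimension $r+mr-k<\dim\CP$. The projection of this set to $\CP$ has measure zero. So there are arbitrarily small $P$ for which $F_{\theta+\psi+P}$ has no zero in $O$, and for small $P$ we have $\psi+P\in\CE$.
\end{proof}

\subsection{A colouring}
Condition \eqref{eq:free} allows all relations to be removed at once, each number $s$ being discarded for only one index $q$.

\begin{lem}\label{lem:colour}
If $h$ is free, there is a map $c:A\to[m]$ such that, for every $q\in[m]$, the family $\bigl(h(s+t_q)\bigr)_{s\in A,\ c(s)\ne q}$ is linearly independent over $\Q$.
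\end{lem}

\begin{proof}
Let $S\subseteq A$ be finite, and let $M_q$ be the matroid on $S$ given by rational linear independence of the numbers $h(s+t_q)$. Its rank function is $r_q(B)=|B|-\nu_q(B)$. The dual matroid $M_q^*$ has rank function
\[
r_q^*(B)=|B|+r_q(S\setminus B)-r_q(S)=\nu_q(S)-\nu_q(S\setminus B).
\]
Applying \eqref{eq:free} to $S\setminus B$ gives
\[
|S\setminus B|+\sum_qr_q^*(B)\ \ge\ \sum_q\nu_q(S)=\sum_qr_q^*(S)\qquad(B\subseteq S).
\]
By \eqref{eq:union}, the matroids $M_q^*$ have pairwise disjoint bases $B_q$. Give the elements of $B_q$ the colour $q$, and colour the rest of $S$ arbitrarily. The elements not of colour $q$ lie in $S\setminus B_q$, which is a basis of $M_q$.

Thus, for each finite $S$, the maps $c\in[m]^A$ that have the required property on $S$ form a non-empty closed set. These sets decrease as $S$ grows. By Tychonoff's theorem they have a common element.
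\end{proof}

\subsection{The representation}

\begin{prop}\label{prop:rep}
Let $h$ be free and let $\varphi_q$ be given by \eqref{eq:phi}.

\textup{(i)} There are sets $E_1,\dots,E_m\subseteq[0,1]^n$ such that $\varphi_q$ is injective on $E_q$ and every point of the cube lies in at least $n+1$ of them.

\textup{(ii)} Every $f:[0,1]^n\to\R$ has a representation \eqref{eq:sup}. If $f$ is bounded, one can take $\|g_q\|_\infty\le\|f\|_\infty$ for all $q$.
\end{prop}

\begin{proof}
(i) The $n$-element set $\sigma(x)=\{x_p+2p:p\in[n]\}\subseteq A$ determines $x$. With $c$ from Lemma~\ref{lem:colour}, let $E_q$ consist of all $x$ for which $\sigma(x)$ has no element of colour $q$. As $\sigma(x)$ carries at most $n$ colours, $x$ lies in at least $n+1$ of these sets. If $x,y\in E_q$ and $\varphi_q(x)=\varphi_q(y)$, then
\[
\sum_{s\in\sigma(x)}h(s+t_q)=\sum_{s\in\sigma(y)}h(s+t_q),
\]
and linear independence forces $\sigma(x)=\sigma(y)$.

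(ii) Let $R:\ell^\infty(\R)^m\to\ell^\infty([0,1]^n)$ map $(g_q)_q$ to $\sum_qg_q\circ\varphi_q$. Define a linear operator $B$ in the opposite direction by
\[
(Bf)_q(\varphi_q(x))=\frac{f(x)}{n+1}\quad(x\in E_q),\qquad(Bf)_q=0\ \text{ outside }\varphi_q(E_q).
\]
It is well defined by (i), and $\|B\|\le1/(n+1)$ for the maximum norms. If $x$ lies in exactly $k\ge n+1$ of the sets $E_q$, then
\[
|f(x)-RBf(x)|\le\Bigl(\frac{k}{n+1}-1+\frac{2n+1-k}{n+1}\Bigr)\|f\|_\infty=\frac{n}{n+1}\|f\|_\infty .
\]
By the Neumann series, $RB$ has an inverse of norm at most $n+1$. Hence $B(RB)^{-1}$ is a right inverse of $R$ of norm at most $1$, which proves the bounded case. By Lemma~\ref{lem:dual}(ii) there is no closed path, so Lemma~\ref{lem:dual}(i) covers arbitrary $f$.
\end{proof}

\begin{thm}\label{thm:entire}
There is an entire function $\psi$ with positive Taylor coefficients such that, for every $n\ge2$ and every $f:[0,1]^n\to\R$, formula \eqref{eq:main} holds for some $g:\R\to\R$. If $f$ is bounded, one can take $\|g\|_\infty\le\|f\|_\infty$. Such functions $\psi$ form a residual subset of $\CE$.
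\end{thm}

\begin{proof}
By Lemma~\ref{lem:generic} with $\theta=0$, the functions $\psi\in\CE$ that have positive coefficients and are free for every $n$ form a residual set. Apply Proposition~\ref{prop:rep} to such a function. Since $\psi$ is strictly increasing on $[0,\infty)$ and $t_{q+1}-t_q>1$, we have $\max\varphi_q<\min\varphi_{q+1}$. The ranges of the $\varphi_q$ are therefore disjoint. Let $g=g_q$ on the range of $\varphi_q$, and $g=0$ elsewhere.
\end{proof}

Substituting $1/(1+e^{-x_p})$ for $x_p$ gives the same statement on all of $\R^n$, with real-analytic inner functions.

An explicit $\psi$ is also available, although we do not need it. Let $H(z)=\sum_{i\ge1}z^i/a_i$ with non-zero integers $a_i$ such that, for each $l$, $|a_{i+1}|>|a_i|^{i^l}$ for all large $i$. Wilkie \cite{Wil} proved that $\td\Q(z_1,\dots,z_k,H(z_1),\dots,H(z_k))\ge k$ for distinct non-zero $z_i$. For the $m|S|$ numbers $s+t_q$ this gives $|S|+\sum_q(|S|-\nu_q(S))\ge m|S|$, which is \eqref{eq:free}. So one may take
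\[
\psi(z)=\sum_{i\ge1}2^{-(i!)^i}z^i .
\]

For straight X-rays in three or more lattice directions, reconstruction is NP-hard \cite{GGP} and highly unstable \cite{AGT}. A slight bending of the level sets changes the picture.

\begin{cor}\label{cor:tomo}
Let $c_1,\dots,c_{2n+1}\in\R^n$ and $k\in\N$. There are entire functions $\varphi_q$, arbitrarily close to $\langle c_q,\cdot\rangle$ in $C^k([0,1]^n)$, such that all non-empty finite $F,F'\subseteq[0,1]^n$ satisfy
\[
|F\triangle F'|\le\sum_q\|X_qF-X_qF'\|_1 .
\]
Moreover, the set $G=\bigcap_q\varphi_q^{-1}(\varphi_q(F))$ of candidate points in the cube has fewer than $2|F|$ elements, and $F$ is the only solution $\mu\in\R^G$ of the linear system $X_q\mu=X_qF$, $q\in[2n+1]$.
\end{cor}

\begin{proof}
Choose a smooth $\theta$ with $\theta(s+2p+t_q)=c_{qp}s$ for $s\in[0,1]$, and choose $\psi\in\CE$ close to $0$ such that $h=\theta+\psi$ is free. Proposition~\ref{prop:rep}(ii) and Lemma~\ref{lem:dual}(ii) give $\|\mu\|_1\le\sum_q\|X_q\mu\|_1$ for all finitely supported $\mu$. This yields the inequality and the uniqueness. Further, $|G\cap E_q|\le|F|$ for each $q$, so $(n+1)|G|\le(2n+1)|F|$.
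\end{proof}

\subsection{On the sharpness of the representation}
The first proposition is a smooth counterpart of Sternfeld's lower bound \cite{St85}. We include a direct proof.

\begin{prop}\label{prop:lower}
Let $\varphi_1,\dots,\varphi_m$, with $m\le2n$, be $C^1$ functions on a non-empty open set $D\subseteq\R^n$. Then some bounded $f$ has no representation \eqref{eq:sup} with bounded $g_q$.
\end{prop}

\begin{proof}
By the open mapping theorem and Lemma~\ref{lem:dual}(ii), it suffices to find finitely supported $\mu\ne0$ of total mass zero for which $\sum_q\|X_q\mu\|_1/\|\mu\|_1$ is arbitrarily small. We use induction on $m$, for all $n\ge2$ at once. The case $m=0$ is trivial. Shrink $D$ so that, for every $J\subseteq[m]$, the differentials $d\varphi_q$, $q\in J$, have constant rank $\rho(J)$.

Suppose first that $|J|>2\rho$ for some $J$, where $\rho=\rho(J)$. In suitable local coordinates $(u,v)\in\R^\rho\times\R^{n-\rho}$, the $\varphi_q$ with $q\in J$ depend on $u$ only. Fewer than $2(n-\rho)$ functions remain. If $n-\rho\ge2$, apply the induction hypothesis to them on a slice where $u$ is constant. If $n-\rho=1$, at most one function $\varphi$ remains. If there is none, or it does not depend on $v$, two points of a slice form a closed path. Otherwise $(u,\varphi)$ are coordinates near some point, and the four corners of a coordinate rectangle form a closed path.

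If there is no such $J$, then by \eqref{eq:union} the differentials at a point, say $0\in D$, split into two independent families. Extend the corresponding functions to two local coordinate systems $\Phi_1,\Phi_2$. For $(x,y)$ near $(0,0)$, let $S_i(x,y)$ be obtained by exchanging the first $\Phi_i$-coordinates of $x$ and $y$. The derivative of $S_i$ at $(0,0)$ maps $(d,-d)$ to $(s_id,-s_id)$, where $s_i$ is conjugate to $\operatorname{diag}(-1,1,\dots,1)$.

Fix $N$. Starting from $(x_1,y_1)=(\varepsilon d_1,-\varepsilon d_1)$, apply $S_1$ and $S_2$ alternately. This gives pairs $(x_k,y_k)=\varepsilon(d_k,-d_k)+o(\varepsilon)$, $k\in[2N]$. An alternating product of an odd number of factors $s_1,s_2$ is conjugate to $s_1$ or $s_2$, so it differs from $\pm I$. Hence we can choose $d_1$ with $d_k\ne\pm d_l$ whenever $k-l$ is odd. For small $\varepsilon$,
\[
\mu=\sum_{k=1}^{2N}(-1)^k(\delta_{x_k}+\delta_{y_k})
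\]
then has norm $4N$. In each X-ray consecutive pairs cancel, except possibly the first and the last, so $\|X_q\mu\|_1\le4$. Now let $N\to\infty$.
\end{proof}

The second proposition reflects the classical obstruction; the Fourier argument is in the spirit of \cite{Kau}.

\begin{prop}\label{prop:meas}
Let $\psi$ be as in Theorem~\ref{thm:entire}. For the continuous function $f(x)=\sum_{k\ge1}2^{-k}\cos(4^kx_1)$, no bounded $g$ satisfying \eqref{eq:main} is Lebesgue measurable.
\end{prop}

\begin{proof}
Let $\chi$ be smooth, with compact support in the open cube and integral $1$. Since $\partial_2\varphi_q>0$, we may use $(x_1,\varphi_q,x_3,\dots,x_n)$ as coordinates. For bounded measurable $g$, integration by parts in $x_1$ then gives $\int\chi\,e^{-i\tau x_1}g(\varphi_q)\,dx=O(1/\tau)$. But for $\tau=4^k$ we have $\int\chi\,e^{-i\tau x_1}f\,dx=2^{-k-1}+O(4^{-k})$.
\end{proof}

\section{Power functions}\label{sect:powers}

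In this section all exponents are the entries of one generic tuple $\lambda$, and $K=\Q(\lambda)$. A point $x\in(0,\infty)^n$ is represented by the vector $v=(\log x_1,\dots,\log x_n)$.

\subsection{Vanishing exponential sums}
Let $W\subseteq\R$ be a $K$-subspace of finite dimension $d$. A \emph{minimal relation of length $s$} in $W$ is an equation
\[
\sum_{j=1}^sc_je^{z_j}=0\qquad(c_j\in\Q\setminus\{0\},\ z_j\in W)
\]
in which no non-empty proper subsum vanishes. The numbers $z_j-z_k$ are its \emph{differences}. Let $T\subseteq W$ be the $\Q$-span of the differences of all minimal relations of length at most $2n$. For a finite-dimensional $\Q$-subspace $U\subseteq W$ put
\[
\delta(U)=\dim_\Q U-\td\Q(e^U),\qquad\text{where }e^U=\{e^u:u\in U\}.
\]

\begin{lem}\label{lem:defect}
\textup{(i)} If $U\subseteq U'$, then $0\le\delta(U)\le\delta(U')\le d$.

\textup{(ii)} If moreover some minimal relation has all its differences in $U'$, but not all in $U$, then $\delta(U')\ge\delta(U)+1$.

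\textup{(iii)} $\dim_\Q T\le(2n-1)d$.
\end{lem}

\begin{proof}
(i) If $U'=U+\Q w_1+\dots+\Q w_k$, then $\Q(e^{U'})$ is algebraic over $\Q(e^U)(e^{w_1},\dots,e^{w_k})$. So $\delta$ is monotone, and $\delta(0)=0$. The upper bound is \eqref{eq:bkw} for a basis of $U'$.

(ii) By (i) we may assume that $U'$ is spanned by $U$ and the differences. The classes of the $z_j-z_1$ generate a free abelian subgroup of $U'/U$ of rank $k=\dim_\Q U'/U$. Let $w_1,\dots,w_k\in U'$ represent a basis of it, and write $z_j-z_1=u_j+\langle b_j,w\rangle$ with $u_j\in U$ and $b_j\in\Z^k$. The Laurent polynomial $\sum_jc_je^{u_j}Y^{b_j}$ over $\Q(e^U)$ vanishes at $Y=(e^{w_1},\dots,e^{w_k})$. Its constant term is $e^{-z_1}$ times a non-empty proper subsum of the relation, so it is not zero. Hence the transcendence degree grows by at most $k-1$ from $U$ to $U'$.

(iii) Start with $U=0$. As long as $U\ne T$, add the differences of a minimal relation of length at most $2n$ whose differences are not all in $U$. Each step raises $\dim_\Q U$ by at most $2n-1$. By (i) and (ii) there are at most $d$ steps.
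\end{proof}

Both theorems below are proved by contradiction in the following setting. Suppose that a closed path exists, and let $V$ be its support, in logarithmic coordinates. For each $v\in V$ and each $q$ there is a \emph{$q$-partner} of $v$, that is, another point of $V$ with the same value of $\varphi_q$. We replace $V$ by a connected component of the graph that joins partners. Let $W$ be the $K$-span of the coordinates of the points of $V$. Since $|V|\ge2$, we have $d=\dim_KW\ge1$.

A \emph{chain} is a sequence $v^1,\dots,v^r\in V$ with
\[
0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_r=W,
\]
where $W_i$ is the $K$-span of the coordinates of $v^1,\dots,v^i$. Put
\[
e_i=\dim_KW_i/W_{i-1}\in[n],\qquad\gamma_i=\dim_\Q(T\cap W_i)/(T\cap W_{i-1}).
\]
Then $\sum_ie_i=d$, and Lemma~\ref{lem:defect}(iii) says that
\begin{equation}\label{eq:budget}
\sum_{i=1}^r\bigl(\gamma_i-(2n-1)e_i\bigr)\le0 .
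\end{equation}

Call a finite-dimensional $\Q$-subspace $\Lambda\subseteq K^n$ \emph{spread} if any $s\le n$ of its vectors that are independent over $\Q$ are independent over $K$.

\begin{lem}\label{lem:gain}
\textup{(i)} If the $mn$ entries of $L_1,\dots,L_m\in K^n$ are algebraically independent, then $\sum_q\Q L_q$ is spread and has dimension $m$.

\textup{(ii)} If $\Lambda$ is spread and $\langle L,v^i\rangle\in T+W_{i-1}$ for all $L\in\Lambda$, then $\gamma_i\ge\dim_\Q\Lambda-n+e_i$.
\end{lem}

\begin{proof}
(i) Any $s$ independent rational combinations of the $L_q$ again have algebraically independent entries. For $s\le n$ their $s\times s$ minors are therefore non-zero.

(ii) The $K$-linear map $K^n\to W_i/W_{i-1}$, $L\mapsto\langle L,v^i\rangle$, is onto, so its kernel has $K$-dimension $n-e_i<n$. As $\Lambda$ is spread, it meets the kernel in $\Q$-dimension at most $n-e_i$. The image of $\Lambda$ lies in the image of $T\cap W_i$, which has $\Q$-dimension $\gamma_i$.
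\end{proof}

\subsection{Sums of monomials in any dimension}

\begin{thm}\label{thm:mono}
Let $m=2n^2-n+1$, and let the entries of the vectors $\alpha_{qj}\in(0,1/n)^n$, $q\in[m]$, $j\in[n]$, form a generic tuple. Then every $f:[1,2]^n\to\R$ has a representation \eqref{eq:sup} with
\[
\varphi_q(x)=\sum_{j=1}^n3^j\,x_1^{\alpha_{qj1}}\cdots x_n^{\alpha_{qjn}} .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:dual}(i) we must exclude closed paths, so assume the setting above. Let $v\in V$, and let $v'$ be a $q$-partner of $v$. Write $a_j(v)=3^je^{\langle\alpha_{qj},v\rangle}$ for the $j$-th term of $\varphi_q$. The vectors $\alpha_{q1},\dots,\alpha_{qn}$ are linearly independent, so $J=\{j:a_j(v)\ne a_j(v')\}$ is non-empty. Split the equation
\[
\sum_{j\in J}a_j(v)-\sum_{j\in J}a_j(v')=0
\]
into minimal relations. Each contains a term of $v$ and a term of $v'$.

Suppose that none contains two terms of $v$. Then there are $|J|$ of them, each of the form $a_j(v)=a_k(v')$. Here $j=k$ is excluded by the definition of $J$. The case $j\ne k$ is excluded because $a_j$ takes values in $[3^j,2\cdot3^j]$, and these intervals are disjoint. So some minimal relation contains two terms of $v$. This gives a vector $L_q=\alpha_{qj}-\alpha_{qk}$, $j\ne k$, with $\langle L_q,v\rangle\in T$.

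For each fixed $v$, the entries of $L_1,\dots,L_m$ are algebraically independent. Hence Lemma~\ref{lem:gain} gives, for any chain and all $i$,
\[
\gamma_i\ge m-n+e_i\ge\frac mn\,e_i>(2n-1)e_i .
\]
This contradicts \eqref{eq:budget}.
\end{proof}

\subsection{Five terms in the plane}
A finer count recovers, for $n=2$, both the additive form and the number of terms of Kolmogorov's theorem.

\begin{thm}\label{thm:five}
Let $(\alpha_1,\dots,\alpha_5,\beta_1,\dots,\beta_5)$ be generic. Then every $f:(0,\infty)^2\to\R$ has the form
\[
f(x,y)=\sum_{q=1}^5g_q\bigl(x^{\alpha_q}-y^{\beta_q}\bigr).
\]
\end{thm}

\begin{proof}
Assume again that a closed path exists. In logarithmic coordinates, $\varphi_q(v)=e^{\alpha_qv_1}-e^{\beta_qv_2}$. Put
\[
L_q=(\alpha_q,-\beta_q),\qquad\Lambda=\sum_q\Q L_q,\qquad\Lambda_q=\Lambda+\Q(\alpha_q,0).
\]

\emph{Step 1: the relations.} Let $v'$ be a $q$-partner of $v$. If $\varphi_q(v)\ne0$, then
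\begin{equation}\label{eq:four}
e^{\alpha_qv_1}-e^{\beta_qv_2}-e^{\alpha_qv'_1}+e^{\beta_qv'_2}=0
\end{equation}
is a minimal relation. Otherwise it would split into two vanishing pairs, and the first term would cancel the second or the third. This would give $\varphi_q(v)=0$ or $v=v'$. Hence in this case $\langle L_q,v\rangle\in T$ and $\alpha_q(v_1-v_1')\in T$. If $\varphi_q(v)=0$, then $\langle L_q,v\rangle=0$. With $\Gamma$ denoting the $\Q$-span of $V$, we conclude that
\begin{equation}\label{eq:inT}
\langle L,v\rangle\in T\qquad(L\in\Lambda,\ v\in\Gamma).
\end{equation}

\emph{Step 2: two facts from linear algebra.} First, the $6$-dimensional space $\Lambda_q$ is spread. Its vectors have the form $(a,b)$, with $a$ a rational linear form in the $\alpha$'s and $b$ one in the $\beta$'s. Let two non-zero vectors satisfy $ab'=a'b$. If $a,b\ne0$, unique factorization shows that they are proportional over $\Q$. If $b=0$, both lie in $\Q(\alpha_q,0)$. If $a=0$, both lie in $\Q(0,\beta_q)$.

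Second, regarding the elements of $\Lambda$ as rows, we claim that
\begin{equation}\label{eq:eight}
\dim_\Q(\Lambda+\Lambda M)\ge8\qquad\text{for all }M\in K^{2\times2}\setminus\Q I .
\end{equation}
If this fails, there are three $\Q$-independent vectors $(a_j,b_j)\in\Lambda$ with $(a_j',b_j'):=(a_j,b_j)M\in\Lambda$. Since $(a_j')_j$ is a $K$-linear combination of $(a_j)_j$ and $(b_j)_j$,
\[
\det\begin{pmatrix}a_1&b_1&a_1'\\a_2&b_2&a_2'\\a_3&b_3&a_3'\end{pmatrix}=0 .
\]
The $b_j$ are algebraically independent over $\Q(\alpha_1,\dots,\alpha_5)$, so the cofactor of $b_3$ vanishes: $a_1a_2'=a_2a_1'$. As $a_1,a_2$ are independent linear forms, $a_1'=ca_1$ and $a_2'=ca_2$ for some $c\in\Q$. A vector of $\Lambda$ is determined by its first entry. Hence $M$ acts as $c$ on the $K$-basis $(a_1,b_1),(a_2,b_2)$, and $M=cI$. This proves \eqref{eq:eight}.

\emph{Step 3: all coordinates in a chain are independent.} Start with any non-zero $v^1\in V$. Since $V$ is connected, we can continue to a chain in which each $v^i$, $i\ge2$, has a $q$-partner in $W_{i-1}^2$ for some $q=q(i)$. Put $s_i=\gamma_i-3e_i$, so that $\sum_is_i\le0$ by \eqref{eq:budget}.

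By \eqref{eq:inT}, Lemma~\ref{lem:gain}(ii) always applies to $\Lambda$. If $i\ge2$ and $\varphi_{q(i)}(v^i)\ne0$, then by Step~1 it also applies to $\Lambda_{q(i)}$. This gives the following bounds.
\[
\begin{array}{l|cc}
&e_i=1&e_i=2\\ \hline
\text{always}&s_i\ge1&s_i\ge-1\\
i\ge2,\ \varphi_{q(i)}(v^i)\ne0&s_i\ge2&s_i\ge0
\end{array}
\]
A zero of $\varphi_q$ has $K$-dependent coordinates. Therefore $s_i\ge0$ for all $i\ge2$.

If some non-zero point of $V$ had $K$-dependent coordinates, we could start the chain with it and obtain $\sum_is_i\ge1$. So no $\varphi_q$ vanishes at a non-zero point of $V$. Also $0\notin V$, because its partners would be such points. Thus the second row of the table applies to every $i\ge2$. Since $s_1\ge-1$, it follows that $s_i\le1$ and $e_i=2$ for all $i$. Hence $d=2r$, and the $2r$ coordinates of $v^1,\dots,v^r$ are independent over $K$.

\emph{Step 4: the chain is a basis of $\Gamma$.} Otherwise $\dim_\Q\Gamma>r$, and some quotient $(\Gamma\cap W_i^2)/(\Gamma\cap W_{i-1}^2)$ has dimension at least $2$. Choose $v\in\Gamma\cap W_i^2$ that is not a rational multiple of $v^i$ modulo $W_{i-1}^2$. The coordinates of $v^i$ form a $K$-basis of $W_i/W_{i-1}$, so $v\equiv Mv^i$ modulo $W_{i-1}^2$ for some $M\in K^{2\times2}\setminus\Q I$. The map $L\mapsto\langle L,v^i\rangle$ from $K^2$ to $W_i/W_{i-1}$ is injective. By \eqref{eq:inT} it sends $\Lambda+\Lambda M$ into the image of $T\cap W_i$. Now \eqref{eq:eight} gives $\gamma_i\ge8$, that is, $s_i\ge2$. This contradicts Step~3.

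\emph{Step 5: too many relations.} By Step~3, the $10r$ numbers $\alpha_qv^i_1$ and $\beta_qv^i_2$ are independent over $\Q$. For subspaces $\Gamma_1,\dots,\Gamma_5$ of $\Gamma$, let $U$ be the $\Q$-span of all $\alpha_qv_1$ and $\beta_qv_2$ with $q\in[5]$ and $v\in\Gamma_q$. By this independence and Step~4, a vector $v\in\Gamma$ satisfies $\langle L_q,v\rangle\in U$ only if $v\in\Gamma_q$.

Start with all $\Gamma_q=0$. While some $\Gamma_q\ne\Gamma$, choose $v\in V\setminus\Gamma_q$ and a $q$-partner $v'$, and add both to $\Gamma_q$. All differences of the minimal relation \eqref{eq:four} lie in the new space $U$, but $\langle L_q,v\rangle$ does not lie in the old one. By Lemma~\ref{lem:defect}(ii), each step raises $\delta(U)$ by at least $1$. Each $q$ requires at least $r/2$ steps. At the end $\delta(U)\ge5r/2>2r=d$, which contradicts Lemma~\ref{lem:defect}(i).
\end{proof}

\section{Conclusion}\label{sect:conclusion}

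Once the outer functions need not be measurable, Kolmogorov's formula holds with entire inner functions, and in the plane even with powers. For bounded outer functions the least number of smooth inner functions is exactly $2n+1$.

Three questions are not answered here. We do not know whether finitely many \emph{polynomials} can serve as inner functions; our arguments need infinitely many free coefficients or transcendental exponents. We do not know whether bounded $f$ admit bounded outer functions in Theorems~\ref{thm:mono} and~\ref{thm:five}. Finally, Proposition~\ref{prop:lower} does not decide Ismailov's question \cite{Is08} whether fewer than $2n+1$ continuous inner functions suffice when the outer functions may be unbounded.

\end{document}
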